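\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Autz}{\mathrm{Aut}^\circ}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathbb G}
\newcommand{\XX}{\mathbb X}
\newcommand{\DD}{\mathbb D}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
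\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\Sh}{\mathcal S}
\newcommand{\V}{\mathrm V}
\newcommand{\N}{\mathrm N}
\renewcommand{\P}{\mathrm P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title[Levi subgroups of automorphisms of regular embeddings]{A short route to the reductive automorphism groups of regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete regular embedding of a connected reductive complex group $G$, and let $\D$ be a set of $G$-stable prime divisors. Pezzini described a Levi subgroup of the connected group of automorphisms preserving each element of $\D$, together with the invariants of $X$ as a spherical variety under this subgroup. We give a short proof of his description, for all $G$ and all $\D$ at once. It rests on the action of automorphisms on linear systems and on the local structure theorem. It requires no classification and no earlier structure theorem for automorphism groups of toric or wonderful varieties.
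\end{abstract}

\maketitle

\section{Introduction}

Demazure computed the connected automorphism groups of smooth complete toric varieties \cite{De70} and of flag varieties \cite{De77}. Both are examples of complete regular embeddings $X$ of a connected reductive group $G$. Let $\partial X$ be the set of $G$-stable prime divisors of $X$. For $\D\subseteq\partial X$, let $\Autz(X,\D)$ be the identity component of the group of automorphisms preserving each element of $\D$.

Bien and Brion \cite{BB96} computed the $G$-module $\Lie\Autz(X)/\Lie\Autz(X,\partial X)$. Brion \cite{Br07} related $\Autz(X,\partial X)$ to a wonderful variety. He proved that this group is reductive, and that so is the centralizer of the torus $S$ of equivariant automorphisms. Pezzini \cite{Pe15} then found a Levi subgroup of $\Autz(X,\D)$ for every $\D$, and the spherical invariants of $X$ under its action. More recently, Barban, Hwang and Kwon \cite{BHK26} described the Levi decomposition of $\Autz(X)$ for horospherical $X$, and Chernov and Rolgin \cite{CR26} described the orbits of $\Autz(X)$.

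The core of Pezzini's work is \cite[Theorem 7.9]{Pe15}. It treats the case where $\D$ contains the set $(\partial X)^\ell$ of divisors lying on the linear part of the valuation cone, and lifts automorphisms to $X$ from a wonderful variety $\XX$. Its proof constructs a candidate generic stabilizer using results of Luna and the classification in \cite{Pe09}, builds a new embedding from a fan, and identifies this embedding with $X$ by induction. Further arguments deal with abelian, semisimple and general $G$.

Here we reprove that theorem (Theorem~\ref{thm:wonderful}) and the description for arbitrary $\D$ (Theorems~\ref{thm:levi} and~\ref{thm:invariants}). We keep Pezzini's chain of subgroups
\[
\Autz(X,\partial X)\subseteq\Autz(X,\D\cup(\partial X)^\ell)\subseteq\Autz(X,\D),
\]
but we study them directly on $X$, so that no variety has to be constructed. Once one knows which prime divisors are stable under a Borel subgroup of the larger group, all the invariants follow by linear algebra.

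Section~\ref{s:invariants} recalls the general facts on spherical varieties that we use. The next two sections contain two applications of the slices of the local structure theorem. In Section~\ref{s:boundary} we show that $\Autz(X,\partial X)$ is reductive, because certain functions are constant on the slices. In Section~\ref{s:roots} we write down the vector fields that move a boundary divisor; this replaces the vanishing theorem of \cite{Kn94b}, on which \cite{BB96} relies. In Section~\ref{s:levi} we read off a Levi subgroup from the weights of $S$, and in Section~\ref{s:action} we compute the invariants. The variety $\XX$ appears only in Section~\ref{s:wonderful}.

Several ideas are borrowed, although the proofs are given here. The slices come from \cite{BLV86,Kn94a}, and our use of them in Section~\ref{s:boundary} is an elementary form of the properness of the logarithmic moment map exploited in \cite{Kn94b}. Lemma~\ref{lemma:roots} corresponds to \cite[Lemmas 6.6 and 7.2]{Pe15}, and its dominance argument is that of \cite[Lemma 2.1.2]{Br07}. Grouping boundary divisors by linear equivalence follows Cox \cite{Co95}. The comparison of logarithmic vector fields in Section~\ref{s:wonderful} follows \cite[Section 4.4]{Br07}.

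\subsection*{Notations}
We work over $\CC$. We fix a Borel subgroup $B\subseteq G$ and a maximal torus $T\subseteq B$, and $V(\lambda)$ is the simple $G$-module of highest weight $\lambda$. The Lie algebra, unipotent radical and derived subgroup of a group $K$ are $\fk$, $K^u$ and $(K,K)$. We choose a nondegenerate invariant symmetric form $(-,-)$ on $\fg$, rational and positive definite on the cocharacters of $T$. It identifies $\fg^*$ with $\fg$, and weights with elements of $\mathfrak t$.

Our variety $X$ is smooth, complete and rational. Hence $H^1(X,\OO_X)=0$, and $\Autz(X)$ is a linear algebraic group with Lie algebra $H^0(X,\T_X)$. A vector field acts on functions by the differential of the action $(kf)(x)=f(k^{-1}x)$. Every line bundle can be linearized for a finite connected cover of $\Autz(X)$ \cite{KKLV89}, and connected subgroups act on sections through this cover. The stable subspaces do not depend on the linearization. Since each point of $X$ is an intersection of divisors, an automorphism acting trivially on all complete linear systems is the identity.

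\section{Regular embeddings and their invariants}\label{s:invariants}

A normal $G$-variety $X$ is \emph{spherical} if it has an open $B$-orbit. A $B$-stable prime divisor is a \emph{boundary divisor} if it is $G$-stable, and a \emph{color} otherwise. These form the sets $\partial X=\partial_GX$ and $\Delta_G(X)$. The complete regular embeddings are exactly the smooth complete spherical varieties in which no color contains a $G$-orbit \cite[Proposition 2.2.1]{BB96}.

Let $\Lambda=\Lambda_G(X)$ be the lattice of weights of $B$-eigenvectors in $\CC(X)$. The eigenvector $f_\lambda$ of weight $\lambda$ is unique up to a scalar, and we compare the lattices of different groups by means of these functions. A valuation of $\CC(X)$ defines an element of $\N=\N_G(X)=\Hom(\Lambda,\QQ)$, denoted by $\rho(D)$ for the valuation of a prime divisor $D$. The $G$-invariant valuations give a cone $\V=\V_G(X)$ that spans $\N$. We write $\V^\ell=\V\cap(-\V)$ and $(\partial X)^\ell=\{D\in\partial X\mid\rho(D)\in\V^\ell\}$. The stabilizer $\P_G(X)$ of the open $B$-orbit is the common stabilizer of the colors.

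The \emph{colored cone} of an orbit $Y$ consists of the cone $c_Y$ generated by the $\rho(D)$, for the $B$-stable prime divisors $D\supseteq Y$, and of the set of colors containing $Y$. The colored cones form the \emph{colored fan} $\F_G(X)$, which encodes the orbits and the inclusions between their closures.

From now on $X$ is a complete regular embedding with open orbit $G/H$. We use the following standard facts.
\begin{itemize}
\item[(F1)] On any spherical variety, an invariant valuation is determined by its image in $\N$. For our $X$, the cone $\V$ is generated by $\rho(\partial X)$, and hence its face $\V^\ell$ is generated by $\rho((\partial X)^\ell)$ \cite{Kn91}.
\item[(F2)] We have $\V=\{v\mid\langle v,\sigma\rangle\leq0\ \forall\sigma\in\Sigma\}$ for a unique linearly independent set $\Sigma=\Sigma_G(X)$ of primitive elements of $\Lambda$, the \emph{spherical roots}. They are non-negative combinations of simple roots, and $(\sigma,\sigma')\leq0$ for $\sigma\neq\sigma'$ \cite{Br90}.
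\item[(F3)] The group $\Aut_G(X)$ of equivariant automorphisms is $N_G(H)/H$, and it preserves each boundary divisor. Its action on the $f_\lambda$ embeds it in $\Hom(\Lambda,\GG_m)$. Its identity component $S$ is the subtorus whose space of rational cocharacters is $\V^\ell$ \cite{BP87}, \cite[Section 6]{Kn91}.
\item[(F4)] The sheaf $\Sh_X$ of vector fields tangent to all boundary divisors is locally free and generated by $\fg$ \cite[Section 2]{BB96}.
\end{itemize}

We replace $G$ by the subgroup of $\Autz(X)$ generated by its image and $S$. This changes none of the invariants. Thus \emph{$G\subseteq\Autz(X)$, and $S$ is the connected center of $G$}.

\begin{lemma}\label{lemma:central}
Let $Z$ be a spherical variety under a connected reductive group $M$, and let $\tau$ be a central cocharacter of $M$. Then $\lambda\mapsto\langle\tau,\lambda\rangle$ is induced by an $M$-invariant valuation of $\CC(Z)$, and $\tau$ acts trivially on the residue field.
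\end{lemma}
\begin{proof}
Let $v(h)$ be the order at $t=0$ of $\tau(t)h\in\CC(Z)(t)$. This valuation is $M$-invariant and has the required values. If $v(h)\geq0$, replacing $h$ by $\tau(a)h$ replaces $t$ by $at$ and leaves the constant term unchanged. So $v(\tau(a)h-h)>0$.
\end{proof}

We need the local structure theorem in the form given in \cite[Theorem 2.3]{Kn94a}.

\begin{lemma}\label{lemma:slice}
Let $s$ be a $B$-eigensection, of weight $\mu$, of a linearized line bundle on $X$, and set $X_s=\{s\neq0\}$. Let $Q$ be the stabilizer of $\CC s$ in $G$, and $M\supseteq T$ its Levi subgroup. Define
\[
m\colon X_s\to\fg^*,\qquad m(x)(e)=\frac{es}{s}(x),\qquad Z=m^{-1}(\mu).
\]
Then $m$ is $Q$-equivariant, $Z$ is $M$-stable, and the action map $Q^u\times Z\to X_s$ is an isomorphism.
\end{lemma}
\begin{proof}
Equivariance is clear, and $m$ takes values in $\mu+\mathfrak q^\perp=\mu+\mathfrak q^u$. Since $M$ is the centralizer of $\mu$, the group $Q^u$ acts simply transitively on this affine space.
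\end{proof}

\section{Automorphisms preserving the boundary}\label{s:boundary}

Set $K_\partial=\Autz(X,\partial X)$, so that $\fk_\partial=H^0(X,\Sh_X)$.

\begin{proposition}\label{prop:boundary}
The group $K_\partial$ is reductive. It commutes with every element of $\Aut_G(X)$ that preserves each color, and in particular with $S$.
\end{proposition}
\begin{proof}
Let $s$ be the canonical section of $\OO_X(F)$ for a color $F$, and use the notation of Lemma~\ref{lemma:slice}. We claim that \emph{for all $\xi\in\fk_\partial$ and $u\in Q^u$, the function $\xi s/s$ is constant on $uZ$}.

Conjugating $\xi$ by $u$, we may assume $u=1$. By (F4), near any point of $X$ we can write $\xi=\sum a_ie_i$ as vector fields, with $e_i\in\fg$ and $a_i$ regular. As first order operators on $\OO_X(F)$ the two sides have the same symbol, so they differ by a regular function $a_0$. In this neighborhood we therefore have
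\[
\frac{\xi s}{s}=a_0+\sum a_i\,\mu(e_i)\qquad\text{on }Z.
\]
So the restriction of $\xi s/s$ to $Z$ extends to a regular function on the closure of $Z$ in $X$. This closure is complete and irreducible, and the claim follows.

Let $B'\supseteq B$ be a Borel subgroup of $K_\partial$. Let $Y$ be a closed $G$-orbit; it is $K_\partial$-stable by (F4). The restriction $s|_Y$ is non-zero. Since $B^u$ has a dense orbit in $Y$, it spans the only $B$-stable line in $H^0(Y,\OO_X(F)|_Y)$. This space contains a $B'$-stable line, so $s|_Y$ is a $B'$-eigenvector. Thus, for $\xi\in\mathfrak b'$, the function $\xi s/s$ is constant on $Y\cap X_s$. The sets $uZ$ cover $X_s$ and each of them meets $Y$, so $\xi s/s$ is constant on $X_s$. Hence $F$ is $B'$-stable.

All $B$-stable divisors are therefore $B'$-stable. Consequently, for any line bundle $\LL$, every $B$-eigenvector in $H^0(X,\LL)$ is a $B'$-eigenvector, and so is fixed by $K_\partial^u$. The vectors fixed by $K_\partial^u$ form a $G$-submodule, which must then be all of $H^0(X,\LL)$. Hence $K_\partial^u$ is trivial.

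It also follows that a simple $K_\partial$-submodule $W\subseteq H^0(X,\LL)$ has only one $B$-stable line $\CC w$, so it is spanned by $Gw$. Let $\phi\in\Aut_G(X)$ preserve each color. It fixes the divisor of $gw$ for all $g\in G$. So $\phi$ lifts to $\LL$, and all the $gw$ are eigenvectors of the lift, with the same eigenvalue because $G$ is connected. Thus $\phi$ acts by a scalar on each $W$. It commutes with $K_\partial$ on every complete linear system, hence on $X$.
\end{proof}

\section{Vector fields moving a boundary divisor}\label{s:roots}

\begin{definition}
A weight $\gamma\in\Lambda$ is a \emph{Demazure root} if the divisor of poles of $f_\gamma$ is a single boundary divisor with multiplicity one. We denote this divisor by $X(\gamma)$.
\end{definition}

For $D\in\partial X$, listing the $B$-eigenvectors in $H^0(X,\OO_X(D))\subseteq\CC(X)$ gives
\begin{equation}\label{eqn:sections}
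H^0(X,\OO_X(D))=\CC\oplus\bigoplus_{X(\gamma)=D}V(\gamma).
\end{equation}
In particular, Demazure roots are dominant.

\begin{lemma}\label{lemma:roots}
\begin{enumerate}
\item A Demazure root $\gamma$ vanishes on $\V^\ell$ if and only if $X(\gamma)\notin(\partial X)^\ell$. In this case $\gamma$ is a spherical root, it is the only spherical root that is non-zero on $\rho(X(\gamma))$, and $f_\gamma$ vanishes on no boundary divisor.
\item If $X(\gamma),X(\gamma')\in(\partial X)^\ell$ and $\gamma+\gamma'$ vanishes on $\V^\ell$, then $\gamma'=-\gamma$ and $\div f_\gamma=X(-\gamma)-X(\gamma)$.
\item If two distinct boundary divisors $D,D'$ are linearly equivalent, then $D'-D=\div f_\gamma$ for a Demazure root $\gamma=\gamma_{D,D'}$, and $D,D'\in(\partial X)^\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Set $D=X(\gamma)$. If $D\in(\partial X)^\ell$, then $\gamma$ takes the value $-1$ on $\rho(D)\in\V^\ell$. Otherwise $\gamma$ is non-negative on the vector space $\V^\ell$ by (F1), so it vanishes there, and $\gamma=\sum_{\sigma\in\Sigma}a_\sigma\sigma$. Write $\gamma=\gamma_+-\gamma_-$, separating positive and negative coefficients. Dominance and (F2) give
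\[
0\leq(\gamma,\gamma_-)\leq-(\gamma_-,\gamma_-),
\]
so all $a_\sigma\geq0$. Hence $\gamma\leq0$ on $\V$, and $f_\gamma$ vanishes on no boundary divisor.

By (F1), for each $\sigma\in\Sigma$ there is $D'\in\partial X$ such that $\rho(D')$ is negative on $\sigma$ and zero on the other spherical roots. If $a_\sigma>0$, then $\langle\rho(D'),\gamma\rangle<0$, which forces $D'=D$. So there is only one such $\sigma$, and $\gamma=\sigma$ because both are primitive.

(2) The function $f_\gamma f_{\gamma'}$ has order zero along the elements of $(\partial X)^\ell$ and has no pole elsewhere. So it is constant.

(3) A function with divisor $D'-D$ is a $G$-eigenvector, since $X$ is complete. It vanishes on $D'$, so $D\in(\partial X)^\ell$ by (1). The same holds for $D'$ by symmetry.
\end{proof}

For $D\in(\partial X)^\ell$, let $\delta_D\in\fs$ be the element corresponding to $\rho(D)$. Thus $\delta_Df_\lambda=\langle\rho(D),\lambda\rangle f_\lambda$.

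\begin{proposition}\label{prop:fields}
For each Demazure root $\gamma$ there is a $B$-eigenvector $\xi_\gamma\in H^0(X,\T_X)$ of weight $\gamma$ that is not tangent to $D=X(\gamma)$. If $D\in(\partial X)^\ell$, we may take $\xi_\gamma=f_\gamma\delta_D$.
\end{proposition}
\begin{proof}
There are $a\in\QQ$ and a rational cocharacter $\delta$ of $S$ such that $\tau=a\gamma+\delta\in\mathfrak t$ induces $\rho(D)$ on $\Lambda$. Indeed, if $D\in(\partial X)^\ell$ we take $a=0$ and $\delta=\delta_D$. Otherwise $\gamma$ is a dominant spherical root, so by (F2) it is orthogonal to the other spherical roots. For $a=-1/(\gamma,\gamma)$ the functional $\rho(D)-a(\gamma,-)$ then vanishes on $\Sigma$, so it lies in $\V^\ell$ and defines $\delta$.

Apply Lemma~\ref{lemma:slice} to the section $s=f_\gamma$ of $\OO_X(D)$, with its natural linearization. The set $X_s$ meets $D$. Let $\theta$ be the vector field on $X_s$ whose value at $x$ is the value at $x$ of the element $a\,m(x)+\delta$ of $\fg$. It is $Q$-invariant, and it agrees with $\tau$ along $Z$. Put
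\[
\xi_\gamma=f_\gamma\theta=a\sum_i(e_if_\gamma)\,e^i+f_\gamma\delta,
\]
where $(e_i)$ and $(e^i)$ are dual bases of $\fg$. This is a $B$-eigenvector of weight $\gamma$. It is regular outside $D$, and we must check that it has no pole along $D$.

Since $X_s\cong Q^u\times Z$, the $M$-variety $Z$ is spherical with eigenfunctions $f_\lambda|_Z$, and $D\cap Z$ is an $M$-stable prime divisor inducing $\rho(D)$. A positive multiple of $\tau$ is a central cocharacter of $M$. By (F1), the valuation attached to it in Lemma~\ref{lemma:central} is a positive multiple of that of $D\cap Z$. So this cocharacter fixes $D\cap Z$ pointwise. Hence $\theta$ vanishes on $Q^u(D\cap Z)=D\cap X_s$, and $\xi_\gamma$ is regular on $X$.

Finally, $\theta f_\gamma=\tau f_\gamma=-f_\gamma$ on $Z$, so $\theta f_\gamma=-f_\gamma$ everywhere by $Q^u$-invariance. Thus $\xi_\gamma(1/f_\gamma)=1$. As $1/f_\gamma$ is an equation of $D$ in $X_s$, the field $\xi_\gamma$ is not tangent to $D$.
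\end{proof}

\begin{example}
Let $G=\mathrm{PGL}(2)$ act on $\PP^1\times\PP^1$, with coordinates $x,y$, and let $D$ be the diagonal. Then $f_\gamma=1/(x-y)$, $Z=\{x+y=0\}$ and $\tau=x\partial_x+y\partial_y$. We get $\theta=\frac12(x-y)(\partial_x-\partial_y)$ and $\xi_\gamma=\frac12(\partial_x-\partial_y)$.
\end{example}

We recover the exact sequence of \cite[Proposition 4.1.1]{BB96}.

\begin{corollary}\label{cor:exact}
For $\D\subseteq\partial X$ there is an isomorphism, equivariant under $G$ and $\Aut_G(X)$,
\[
\Lie\Autz(X,\D)/\fk_\partial\;\cong\bigoplus_{D\in\partial X\smallsetminus\D}H^0(X,\OO_X(D))/\CC\;=\bigoplus_{X(\gamma)\notin\D}V(\gamma).
\]
\end{corollary}
\begin{proof}
The group $\Autz(X)$ acts on the linear system $|D|$. The differential of the orbit map at $D$ is a map $H^0(X,\T_X)\to H^0(X,\OO_X(D))/\CC$, whose kernel consists of the fields tangent to $D$. By \eqref{eqn:sections} and Proposition~\ref{prop:fields}, it sends $\xi_\gamma$ to a non-zero multiple of $f_\gamma$ if $D=X(\gamma)$, and to zero otherwise.
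\end{proof}

\section{A Levi subgroup}\label{s:levi}

Fix $\D\subseteq\partial X$, and set
\[
\E=\partial X\smallsetminus\D,\qquad K=\Autz(X,\D),\qquad K_\ell=\Autz(X,\D\cup(\partial X)^\ell).
\]
Let $\E_0$ be the set of $E\in\E\smallsetminus(\partial X)^\ell$ with $H^0(X,\OO_X(E))\neq\CC$. For $E\in\E_0$, Lemma~\ref{lemma:roots} gives a spherical root $\sigma_E$ such that
\[
H^0(X,\OO_X(E))=\CC\oplus V(\sigma_E).
\]
The elements of $\partial X\smallsetminus\E_0$ are $K_\ell$-stable, and $\fk_\ell/\fk_\partial\cong\bigoplus_{E\in\E_0}V(\sigma_E)$.

\begin{proposition}\label{prop:nonlinear}
The group $K_\ell$ is reductive with connected center $S$. If $B_\ell\supseteq B$ is a Borel subgroup of $K_\ell$, then the $B_\ell$-stable prime divisors are the $G$-colors and the elements of $\partial X\smallsetminus\E_0$.
\end{proposition}
\begin{proof}
Suppose that $U=K_\ell^u$ moves some $E\in\E_0$. The $U$-fixed vectors in $H^0(X,\OO_X(E))$ form a non-zero $G$-submodule not containing the canonical section, so this submodule is $V(\sigma_E)$. It has no base point, because its section $s=f_{\sigma_E}$ vanishes only on colors. So it defines a $U$-invariant morphism from $X$ to a projective space, and $X_s$ is a union of fibers. Thus $X_s$ contains the closure in $X$ of each of its $U$-orbits. The function $1/f_{\sigma_E}$ is regular on $X_s$, hence constant on these closures. So it is $U$-invariant and $E$ is $U$-stable, a contradiction.

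Therefore $U$ is a normal unipotent subgroup of $K_\partial$, and it is trivial by Proposition~\ref{prop:boundary}. The torus $S$ acts trivially on $\fk_\partial$ and on each $V(\sigma_E)$, so it is central in $K_\ell$. Conversely, the center of $K_\ell$ lies in $\Aut_G(X)$.

The connected stabilizer of $E\in\E_0$ in $K_\ell$ is a proper subgroup by Corollary~\ref{cor:exact}. It is reductive, by the above applied to $\D\cup\{E\}$. So it cannot contain $B_\ell$.

Finally, let $s$ be the canonical section of a $G$-color $F$, and decompose $H^0(X,\OO_X(F))$ into simple $K_\ell$-modules. Since $B$-eigenvectors of equal weight are proportional, $s$ lies in one summand $W$. The $B_\ell$-eigenvector of $W$ has the form $f_\lambda s$. It does not vanish on any $E\in\E_0$, because its divisor is $B_\ell$-stable. It does not vanish on any other boundary divisor, since otherwise all of $W$, including $s$, would vanish there. Hence $\lambda$ is zero on $\rho(\partial X)$. So $\lambda=0$, and $F$ is $B_\ell$-stable.
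\end{proof}

\begin{definition}
Partition $\E$ by linear equivalence, and let $\J$ be the set of classes with at least two elements. Set
\[
\Phi=\{\gamma_{D,D'}\mid D\neq D'\text{ in the same class }J\in\J\}.
\]
\end{definition}

By Lemma~\ref{lemma:roots}(3) these classes lie in $(\partial X)^\ell$, so restriction to $S$ is injective on $\ZZ\Phi$. The map $\gamma\mapsto\div f_\gamma$ identifies $\Phi$ with a root system having one component of type $\mathsf A_{|J|-1}$ for each $J\in\J$.

\begin{theorem}\label{thm:levi}
The space $\fl=\fs\oplus\bigoplus_{\gamma\in\Phi}\CC\xi_\gamma$ is the Lie algebra of a connected reductive group $L$ with maximal torus $S$ and root system $\Phi$. The group $K$ has a unique Levi subgroup $A$ containing $S$, and it is the almost direct product
\[
A=(K_\ell,K_\ell)\cdot L.
\]
\end{theorem}
\begin{proof}
Decompose $\fk$ into weight spaces $\fk_\alpha$ for $S$. By Proposition~\ref{prop:boundary}, Lemma~\ref{lemma:roots}(1) and Corollary~\ref{cor:exact}, the zero weight space is $\fk_\ell$. For $\alpha\neq0$, the space $\fk_\alpha$ is the sum of the $V(\gamma)$ with $X(\gamma)\in\E\cap(\partial X)^\ell$ and $\gamma|_S=\alpha$. By Lemma~\ref{lemma:roots}(2), both $\fk_\alpha$ and $\fk_{-\alpha}$ are non-zero exactly when $\alpha=\gamma|_S$ with $\gamma\in\Phi$, and then $\fk_\alpha=\CC\xi_\gamma$. For $\gamma=\gamma_{D,D'}$ we have
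\begin{equation}\label{eqn:bracket}
[\xi_\gamma,\xi_{-\gamma}]=[f_\gamma\delta_D,\,f_\gamma^{-1}\delta_{D'}]=\delta_{D'}-\delta_D\in\fs\smallsetminus\{0\}.
\end{equation}

Let $A$ be any Levi subgroup containing $S$, so that $\fk=\fa\oplus\Lie K^u$ as $S$-modules. The ideal $\Lie K^u$ meets $\fk_\ell$ trivially because $K_\ell$ is reductive. By \eqref{eqn:bracket} it contains no $\xi_\gamma$ with $\gamma\in\Phi$. On the other hand, the set of $S$-weights of $\fa$ is stable under change of sign. Therefore
\[
\fa=\fk_\ell\oplus\bigoplus_{\gamma\in\Phi}\CC\xi_\gamma=[\fk_\ell,\fk_\ell]\oplus\fl.
\]
The semisimple algebra $[\fk_\ell,\fk_\ell]$ commutes with $S$, so it preserves each line $\CC\xi_\gamma$ and acts trivially on it. Thus $\fl$ is its centralizer in $\fa$, and the remaining assertions follow.
\end{proof}

\begin{remark}
If the group originally given is semisimple, then a function with $G$-stable divisor is invariant, hence constant. So $\J=\varnothing$ and $A=K_\ell$, which is \cite[Theorem 9.1]{Pe15}. If $G$ is a torus, then $K_\ell$ centralizes $G=S$. So $K_\ell=S$ and $A=L$, which is Demazure's Levi subgroup.
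\end{remark}

\begin{remark}
The proof also shows that $\Lie K^u$ is the direct sum of the simple $G$-modules generated by the fields $f_\gamma\delta_{X(\gamma)}$, with $X(\gamma)\in\E\cap(\partial X)^\ell$ and $\gamma\notin\Phi$. For horospherical $X$ and $\D=\varnothing$, the unipotent radical is described in \cite{BHK26}.
\end{remark}

\section{Invariants under the Levi subgroup}\label{s:action}

Let $B_A\supseteq B$ be a Borel subgroup of $A$. It is generated by a Borel subgroup $B_\ell\supseteq B$ of $K_\ell$ and by the root subgroups of a positive system of $\Phi$. The positive roots are the $\gamma_{D,D'}$ with $D'<D$, for some total order on each class $J\in\J$. Let $D_J$ be the least element of $J$, and set
\[
\M=\E_0\cup\bigcup_{J\in\J}(J\smallsetminus\{D_J\}).
\]
Put $\gamma_D=\sigma_D$ for $D\in\E_0$, and $\gamma_D=\gamma_{D,D_J}$ for $D\in J\smallsetminus\{D_J\}$. Let $\Xi$ be the lattice spanned by these weights, that is, by $\Phi$ and the $\sigma_E$.

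The next theorem contains \cite[Proposition 8.9, Theorem 8.12, Proposition 10.7, Theorem 10.10]{Pe15} and their corollaries.

\begin{theorem}\label{thm:invariants}
The variety $X$ is spherical under $A$, with the following invariants.
\begin{enumerate}
\item We have $\partial_AX=\partial X\smallsetminus(\E_0\cup\bigcup_{J\in\J}J)$ and $\Delta_A(X)=\Delta_G(X)\cup\{D_J\mid J\in\J\}$.
\item The simple roots of the Levi subgroup of $\P_A(X)$ are those for $\P_{K_\ell}(X)$, together with the simple roots $\gamma\in\Phi$ such that $X(-\gamma)\notin\Delta_A(X)$.
\item We have $\Lambda_A(X)=\rho(\M)^\perp$ and $\Lambda=\Lambda_A(X)\oplus\Xi$. The restriction map $r\colon\N\to\N_A(X)$ identifies $\Xi^\perp$ with $\N_A(X)$, and the functional of a $B_A$-stable prime divisor $D$ is $r(\rho(D))$.
\item We have $\Sigma_A(X)=\Sigma\smallsetminus\{\sigma_E\mid E\in\E_0\}$.
\item For a $G$-orbit $Y$, the colored cone of the orbit $AY$ is
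\[
\bigl(c_Y\cap\Xi^\perp,\ \{D_J\mid Y\subseteq D\text{ for all }D\in J\}\bigr),
\]
and these are all the elements of $\F_A(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sphericity is clear, as $B_A\supseteq B$. For $\gamma\in\Phi$, the field $\xi_\gamma=f_\gamma\delta_{X(\gamma)}$ is tangent to every $B$-stable prime divisor except $X(\gamma)$, since $S$ preserves them all. Together with Proposition~\ref{prop:nonlinear}, this gives (1) and (2). It also shows that $\M$ is the set of $B$-stable prime divisors that are not $B_A$-stable.

(3) Since $X$ is complete, $f_\lambda$ is a $B_A$-eigenvector if and only if its divisor is $B_A$-stable. This means that $\lambda\in\rho(\M)^\perp$. By Lemma~\ref{lemma:roots}, the matrix $(\langle\rho(D),\gamma_{D'}\rangle)_{D,D'\in\M}$ is minus the identity. This gives the direct sum, and the rest follows.

(4) For $J\in\J$ set $v_J=\sum_{D\in J}\rho(D)$. Then $v_J\in\V^\ell\cap\Xi^\perp$ and $r(v_J)=r(\rho(D_J))$. We claim that $\V_A(X)=r(\V)$. An $A$-invariant valuation is $G$-invariant, which gives one inclusion. For the other, by (F1) it suffices to check that $r(\rho(D))\in\V_A(X)$ for each $D\in\partial X$. This is clear if $D$ is $A$-stable, and $r(\rho(D))=0$ if $D\in\M$. For $D=D_J$ it follows from Lemma~\ref{lemma:central}: the rational cocharacter $v_J$ of $S$ vanishes on $\Phi$, so it is central in $A$.

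By duality, $\Sigma_A(X)$ generates the cone of those elements of $\QQ_{\geq0}\Sigma$ that vanish on $\rho(\M)$. Now $\rho(E)$, for $E\in\E_0$, is non-zero on $\sigma_E$ and on no other spherical root, and the rest of $\rho(\M)$ vanishes on $\Sigma$. So this cone is generated by the spherical roots other than the $\sigma_E$. These lie in $\Lambda_A(X)$ and are primitive there.

(5) No $G$-color contains $AY$, and an $A$-stable divisor contains $AY$ if and only if it contains $Y$. Consider the span of the canonical sections of the divisors $D\in J$ in $H^0(X,\OO_X(D_J))$. The group $K_\ell$ preserves the line of each of these sections. The field $\xi_{\gamma_{D,D'}}$ maps the line of $D$ onto that of $D'$ and preserves the others, by the proof of Corollary~\ref{cor:exact} and comparison of $S$-weights. So this span is the $A$-module generated by the section of $D_J$. Hence $D_J\supseteq AY$ if and only if all $D\in J$ contain $Y$.

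Under the identification in (3), the cone of $AY$ is therefore generated by the $\rho(D)$ with $D\in\partial_AX$ and $D\supseteq Y$, and by the $v_J$ such that all $D\in J$ contain $Y$. On the other hand, an element of $c_Y$ is a sum $\sum_{D\in\partial X}a_D\rho(D)$, with $a_D\geq0$ and $a_D=0$ unless $D\supseteq Y$. Its value on $\sigma_E$ is $-a_E$, and its value on $\gamma_{D,D'}$ is $a_{D'}-a_D$. So it lies in $\Xi^\perp$ if and only if the coefficients vanish on $\E_0$ and are constant on each $J$. Thus $c_Y\cap\Xi^\perp$ has the same generators. Finally, every $A$-orbit contains a $G$-orbit.
\end{proof}

\section{Comparison with the wonderful variety}\label{s:wonderful}

A spherical subgroup $I\subseteq G$ is \emph{wonderful} if its spherical roots are a basis of $\Lambda_G(G/I)$. The subgroup $\overline H\subseteq N_G(H)$ of elements preserving each color is wonderful \cite[Corollary 7.6]{Kn96}. The \emph{wonderful closure} $\widehat H$ of \cite{Pe15} is the minimal wonderful subgroup between $H$ and $\overline H$.

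It has the following description. By (F3), the groups $I$ between $H$ and $\overline H$ correspond to the lattices between $\Lambda$ and $\Lambda_G(G/\overline H)$. The valuation cone of $G/I$ is the image of $\V$ \cite{Kn91}, so the spherical roots of $G/I$ are positive integral multiples of those of $X$. Thus $\Lambda_G(G/I)\subseteq\ZZ\Sigma$ whenever $I$ is wonderful, and $\widehat H$ is the group with lattice $\ZZ\Sigma$.

The group $\Gamma=\widehat H/H\subseteq\Aut_G(X)$ has identity component $S$, preserves each color, and fixes $f_\sigma$ for all $\sigma\in\Sigma$. Let $\XX$ be the wonderful embedding of $G/\widehat H$. It is a projective regular embedding, and $\rho(\partial\XX)$ is the basis dual to $-\Sigma$. We have $\CC(\XX)=\CC(X)^\Gamma$, and by \cite[Theorem 4.1]{Kn91} the quotient map extends to a surjective morphism $\pi\colon X\to\XX$.

\begin{theorem}[{\cite[Theorem 7.9]{Pe15}}]\label{thm:wonderful}
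Suppose that $\D$ contains $(\partial X)^\ell$ and all $D\in\partial X$ with $H^0(X,\OO_X(D))=\CC$. Set $A=\Autz(X,\D)$ and $\DD=\partial\XX\smallsetminus\{\pi(E)\mid E\in\E\}$.
\begin{enumerate}
\item The group $\Autz(\XX,\DD)$ is semisimple. The action of its universal cover $A'$ lifts to $X$, and $A'\times S\to A$ is an isogeny.
\item The variety $X$ is $A$-regular with boundary $\D$.
\item We have $\Lambda_A(X)=\rho(\E)^\perp$, and restriction identifies $\Xi^\perp=\{\sigma_E\mid E\in\E\}^\perp$ with $\N_A(X)$.
\item We have $\Delta_A(X)=\Delta_G(X)$, and the functionals of the colors are obtained by restriction.
\item We have $\P_A(X)=\P_A(\XX)$ and $\Sigma_A(X)=\Sigma_A(\XX)$.
\item The subspace $\Xi^\perp$ meets each cone of $\F_G(X)$ in a face, and these faces form $\F_A(X)$.
\end{enumerate}
\end{theorem}

In \cite{Pe15} the factor $S$ is replaced by a torus mapping onto it, which makes no difference.

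\begin{proof}
Here $\E=\E_0$, $\J=\varnothing$ and $K=K_\ell$, so $A$ is the group of Theorem~\ref{thm:levi}. Parts (2), (3), (4) and (6) are contained in Theorem~\ref{thm:invariants}. For (2), note that no $A$-color contains an orbit; for (6), note that $\sigma_E\leq0$ on $\V$.

We first show that $A$ acts on $\XX$. The diagonalizable group $\Gamma$ acts trivially on $\fk_\partial$ by Proposition~\ref{prop:boundary}, and on $\fa/\fk_\partial=\bigoplus_{E\in\E}V(\sigma_E)$. So it centralizes $A$. Let $\LL$ be a very ample line bundle on $\XX$. Since $\CC(\XX)=\CC(X)^\Gamma$, $\XX$ is normal and $\pi$ is surjective, we have $H^0(X,\pi^*\LL)^\Gamma=H^0(\XX,\LL)$. Hence $\pi^*|\LL|$ is a connected component of the fixed locus of $\Gamma$ in $|\pi^*\LL|$, and so it is $A$-stable. This linear system defines $\pi$, so $A$ acts on $\XX$ and $\pi$ is equivariant.

Every boundary divisor of $\XX$ is the image of one of $X$. We thus obtain a homomorphism
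\[
p\colon A\to\Autz(\XX,\DD),
\]
which maps $K_\partial$ into $\Autz(\XX,\partial\XX)$. We claim that $dp$ is surjective with kernel $\fs$.

For $E\in\E$, Lemma~\ref{lemma:roots}(1) and (F1) show that $\pi(E)$ is the boundary divisor dual to $-\sigma_E$. The function $f_{\sigma_E}$ is regular on $G/\widehat H$, so $\sigma_E$ is a Demazure root of $\XX$ with divisor $\pi(E)$. It is the only one with this divisor, by the same lemma. By Corollary~\ref{cor:exact}, the source and the target of the induced map
\[
\fa/\fk_\partial\to\Lie\Autz(\XX,\DD)/H^0(\XX,\Sh_\XX)
\]
are both isomorphic to $\bigoplus_{E\in\E}V(\sigma_E)$. This map is injective, because a connected subgroup of $A$ preserving $\pi(E)$ preserves the component $E$ of its inverse image. So it is bijective, and it remains to show that $\fk_\partial\to H^0(\XX,\Sh_\XX)$ is surjective with kernel $\fs$.

Consider the complex of vector bundles
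\begin{equation}\label{eqn:log}
0\to\OO_X\otimes\fs\to\Sh_X\xrightarrow{d\pi}\pi^*\Sh_\XX\to0.
\end{equation}
The map $d\pi$ is well defined and surjective by (F4). A non-zero $\delta\in\fs$ vanishes nowhere as a section of $\Sh_X$. Indeed, outside the colors $df_\lambda/f_\lambda$ is a section of the dual of $\Sh_X$, and its value on $\delta$ is the constant $\langle\delta,\lambda\rangle$, which is non-zero for some $\lambda$. So the zero set of $\delta$ is contained in the union of the colors; being $G$-stable, it is empty. As $\dim X=\dim\XX+\dim S$, the complex \eqref{eqn:log} is exact. Since $H^1(X,\OO_X)=0$, the space $\fk_\partial$ maps with kernel $\fs$ onto $H^0(X,\pi^*\Sh_\XX)$, which contains $H^0(\XX,\Sh_\XX)$. The claim is proved.

The group $A$ is reductive with connected center $S$, so $p$ restricts to an isogeny $(A,A)\to\Autz(\XX,\DD)$. This gives (1).

For (5), we apply Theorem~\ref{thm:invariants} to both $(X,\D)$ and $(\XX,\DD)$. On both varieties the spherical roots for $A$ are the elements of $\Sigma\smallsetminus\{\sigma_E\mid E\in\E\}$, and the $A$-colors are the $G$-colors. Since $\Gamma$ preserves the open $B$-orbit, the colors of $X$ are the components of the inverse images of the colors of $\XX$. So a connected subgroup of $A$ preserves each color of $X$ if and only if it preserves each color of $\XX$, and $\P_A(X)=\P_A(\XX)$.
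\end{proof}

\begin{remark}
For arbitrary $\D$, the fields $\xi_\gamma$ with $\gamma\in\Phi$ are tangent to the $S$-orbits in $G/H$. So $L$ preserves their closures, which are the toric components of the general fibers of $\pi$. It acts faithfully on each of them, since its maximal torus $S$ does. This identifies $L$ with the group of automorphisms of a fiber described in \cite[Propositions 10.1 and 10.4]{Pe15}.
\end{remark}

\end{document}
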